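\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\h}{\mathfrak{h}}
\newcommand{\Lnu}{\hat{L}_\nu}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A direct proof of an equivalence of twisted modules]
{A direct proof of the equivalence of two constructions of
permutation-twisted modules for lattice vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K$ be a positive-definite even lattice. A module for
$V_K^{\otimes k}$ twisted by a cyclic permutation can be built from the
lattice isometry, following Lepowsky, or from a change of coordinate,
following Barron, Dong and Mason. Barron, Huang and Lepowsky proved that
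the two modules are isomorphic by combining two classification theorems
with a computation of graded dimensions, and then found the isomorphism.
We give a short proof of both results. We define the map first and observe
that it carries the defining formula for one family of generating vertex
operators to the corresponding formula on the other side. No
classification, irreducibility or graded dimension is needed. The same
argument applies to arbitrary permutations and to lattice cosets.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Let $K$ be a positive-definite even lattice and let $L$ be the orthogonal
sum of $k$ copies of $K$. The cyclic permutation $\nu$ of the summands
gives an automorphism $\hat\nu$ of the vertex operator algebra
$V_L=V_K^{\otimes k}$, and two general methods produce a $\hat\nu$-twisted
$V_L$-module. The first regards $\nu$ as a lattice isometry. It was
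initiated by Lepowsky \cite{L1}, developed in \cite{FLM2}, \cite{L2} and
\cite{DL}, and yields a module $V_L^T$. The second, due to Barron, Dong and
Mason \cite{BDM}, regards $\hat\nu$ as a permutation of tensor factors and
puts a twisted module structure on $V_K$ itself. Barron, Huang and Lepowsky
\cite{BHL} call these the ``space-time'' and ``worldsheet'' constructions.
Their main theorem says that the two modules are isomorphic, and they also
determine the isomorphism (\cite{BHL}, Theorems 4.2 and 5.1). In this paper
we give a direct proof of these two statements.

The proof in \cite{BHL} begins with existence. Since $V_L^T$ is
irreducible, the isomorphism of categories in \cite{BDM} turns it into an
irreducible $V_K$-module, which by Dong's classification \cite{D} belongs
to a coset of $K$ in its dual lattice. The coset is found from the graded
dimension. This requires computing the twisted vertex operators of the
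conformal elements of $V_L$ and $V_K$, evaluating a sum over roots of
unity, and comparing the resulting gradings. Only then is the map
determined. The later papers known to us that discuss the equivalence, such
as \cite{BV} and \cite{DXY}, refer to \cite{BHL} for it.

All of these steps can be omitted. The first summand of $L$ is orthogonal
to its other images under the powers of $\nu$. Consequently the correction
factors in the space-time construction, which are built from the pairings
$\ip{\nu^j\alpha}{\beta}$ with $0<j<k$, are trivial on that summand. Its
twisted vertex operators are then visibly those of $V_K$, evaluated at
$x^{1/k}$ and rescaled exactly as in the worldsheet construction. This
suffices, because the first tensor factor and its images under the powers
of $\hat\nu$ generate $V_L$. Apart from the definitions, we use only that
each construction gives a twisted module, which the statement of the
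theorem presupposes.

In the rest of this section we recall twisted modules and lattice vertex
operator algebras, and prove a standard lemma on generators. Sections
\ref{st-section} and \ref{ws-section} give the two constructions, with the
conventions of \cite{BHL}. The theorem is proved in Section
\ref{iso-section}. In Section \ref{general-section}, which is not needed
for that proof, we carry out the extension to arbitrary permutations and
cosets that is outlined at the end of \cite{BHL}.

We comment on the origin of the ideas. The theorem and the formula for the
map belong to \cite{BHL}. The closest precedent for our computation is the
proof of Theorem 5.1 there, where the same two families of operators are
applied to the vacuum vector in order to identify an isomorphism already
known to exist. What we add is that the operators agree outright, so that
the comparison proves existence. The fact that the operators attached to
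one tensor factor determine all the others is the starting point of
\cite{BDM}. Rescaling the modes of currents is familiar from cyclic
orbifolds \cite{BHS}. Describing a twisted lattice module by the actions of
a Heisenberg algebra and a group goes back to \cite{L1} and is carried out
systematically in \cite{BK}; see \cite{BEKT} for applications to
permutation orbifolds.

\medskip
\noindent{\bf Notation.} We write $\Z_+$ for the positive integers. We fix
$k\in\Z_+$ and a primitive $k$-th root of unity $\eta$, and put
$\eta_0=(-1)^k\eta$. The group $\langle\eta_0\rangle$ contains $-1$ and
$\eta$. Binomials are expanded in nonnegative integral powers of the second
variable, and $\delta(x)=\sum_{n\in\Z}x^n$.

\subsection{Twisted modules and generators}

Let $V$ be a vertex operator algebra (see \cite{FLM3}, \cite{LL}) and $g$
an automorphism with $g^k=1$. A {\it $g$-twisted $V$-module} is a vector
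space $M$ with a linear map $v\mapsto Y_M(v,x)$ from $V$ to
$\mathrm{Hom}(M,M((x^{1/k})))$ such that $Y_M({\bf 1},x)=1$,
\begin{equation}\label{monodromy}
Y_M(gv,x)=\lim_{x^{1/k}\to\eta^{-1}x^{1/k}}Y_M(v,x)
\end{equation}
(a formal substitution), and, whenever $gu=\eta^ju$,
\begin{multline}\label{jacobi}
x_0^{-1}\delta\Bigl(\frac{x_1-x_2}{x_0}\Bigr)Y_M(u,x_1)Y_M(v,x_2)
-x_0^{-1}\delta\Bigl(\frac{x_2-x_1}{-x_0}\Bigr)Y_M(v,x_2)Y_M(u,x_1)\\
=\sum_{m\in-j/k+\Z}(x_1-x_0)^m\,x_2^{-m-1}\,Y_M(Y(u,x_0)v,x_2).
\end{multline}
One also requires the usual grading of $M$ by $L(0)$-eigenvalues, which
will play no role. A {\it homomorphism} is a linear map intertwining all
the vertex operators.

The following lemma is standard (cf.\ \cite{Li}, and \cite{LL} for $g=1$).

\begin{lem}\label{generators}
Let $f:M\to M'$ be a linear map between $g$-twisted $V$-modules. The space
$A$ of all $v\in V$ with $fY_M(v,x)=Y_{M'}(v,x)f$ is a $g$-stable vertex
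subalgebra of $V$.
\end{lem}

\begin{proof}
Clearly ${\bf 1}\in A$, and $A$ is $g$-stable by (\ref{monodromy}). So it
is enough to show that $u_nv\in A$ for $u,v\in A$ with $gu=\eta^ju$. Put
$D(w,x)=fY_M(w,x)-Y_{M'}(w,x)f$. Since $f$ intertwines the left-hand sides
of (\ref{jacobi}) for $M$ and $M'$,
\[
\sum_{m\in-j/k+\Z}(x_1-x_0)^m\,x_2^{-m-1}\,D(Y(u,x_0)v,x_2)=0 .
\]
If some $u_nv$ were not in $A$, there would be a largest such $n$. The
coefficient of $x_0^{-n-1}x_1^m$ would then be
$x_2^{-m-1}D(u_nv,x_2)\neq0$, a contradiction.
\end{proof}

\subsection{Lattice vertex operator algebras}

Put $\h_K=\C\otimes_\Z K$, and let
$\hat\h_K=\h_K\otimes\C[t,t^{-1}]\oplus\C{\bf c}$ be the Lie algebra with
${\bf c}$ central and
\begin{equation}\label{bracket}
[\alpha\otimes t^m,\beta\otimes t^n]=m\ip{\alpha}{\beta}\delta_{m+n,0}{\bf c}.
\end{equation}
Let $M(1)$ be the module induced from the one-dimensional module on which
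$\h_K\otimes\C[t]$ acts as $0$ and ${\bf c}$ as $1$. Let $\hat K$ be the
central extension of $K$ by $\langle\eta_0\rangle$ with commutator map
$(-1)^{\ip{\alpha}{\beta}}$, and write $a\mapsto\bar a$ for the projection.
The $\hat K$-module
$\C\{K\}=\C[\hat K]\otimes_{\C[\langle\eta_0\rangle]}\C$ is spanned by the
vectors $\iota(a)=a\otimes1$, and
\[
V_K=M(1)\otimes\C\{K\},\qquad {\bf 1}=1\otimes\iota(1).
\]
For $n\ne0$, let $\alpha(n)$ be the action of $\alpha\otimes t^n$ on the
first factor. Let $\alpha(0)$ act on $M(1)\otimes\iota(a)$ as
$\ip{\alpha}{\bar a}$. Then
$Y(\alpha(-1){\bf 1},x)=\alpha(x)=\sum_{n\in\Z}\alpha(n)x^{-n-1}$, and for
$a\in\hat K$ with $\bar a=\alpha$,
\begin{equation}\label{untwisted}
Y(\iota(a),x)=\exp\Bigl(\sum_{n\in\Z_+}\frac{\alpha(-n)}{n}x^{n}\Bigr)
\exp\Bigl(-\sum_{n\in\Z_+}\frac{\alpha(n)}{n}x^{-n}\Bigr)\,a\,x^{\alpha(0)}.
\end{equation}
The vector $\iota(a)$ has weight $\ip{\alpha}{\alpha}/2$ and is annihilated
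by $L(j)$ for $j>0$.

The vectors $\iota(a)$, $a\in\hat K$, generate $V_K$. Indeed,
$\alpha(-1){\bf 1}$ is the coefficient of $x^{1-\ip{\alpha}{\alpha}}$ in
$Y(\iota(a),x)\iota(a^{-1})$, and its modes produce all of $V_K$ from
$\C\{K\}$.

\section{The setting and the ``space-time'' construction}\label{st-section}

\subsection{The setting}

Let $L=K\oplus\cdots\oplus K$ ($k$ copies), $\h=\C\otimes_\Z L$, and
\[
\nu(\alpha_1,\dots,\alpha_k)=(\alpha_2,\dots,\alpha_k,\alpha_1).
\]
We take for $\hat L$ the product of $k$ copies of $\hat K$ with their
subgroups $\langle\eta_0\rangle$ identified, so that
$V_L=V_K^{\otimes k}$. For $\alpha\in\h_K$, $a\in\hat K$ and $v\in V_K$, we
write $\alpha^j\in\h$, $a^j\in\hat L$ and $v^j\in V_L$ for the copies in
position $j$; these superscripts are not powers. Thus
$\iota(a)^j=\iota(a^j)$. The lift $\hat\nu$ of $\nu$ permutes the copies:
$\hat\nu a^{j+1}=a^j$ and $\hat\nu v^{j+1}=v^j$, with positions read modulo
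$k$.

These data meet the two hypotheses of \cite{L1}: we have $\hat\nu a=a$ if
$a\in\hat L$ and $\nu\bar a=\bar a$, and for even $k$ we have
$\ip{\nu^{k/2}\alpha}{\alpha}\in2\Z$ for all $\alpha\in L$.

\subsection{The twisted module $V_L^T$}\label{st-module}

For $n\in\Z$, let $\h_{(n)}$ be the $\eta^n$-eigenspace of $\nu$ in $\h$.
The component of $h\in\h$ in this space is
$h_{(n)}=\frac1k\sum_{j=0}^{k-1}\eta^{-nj}\nu^jh$. The Lie algebra
\[
\hat\h[\nu]=\coprod_{n\in\frac1k\Z}\h_{(kn)}\otimes t^n\oplus\C{\bf c}
\]
has the bracket (\ref{bracket}), and its module $S[\nu]$ is induced in the
same way as $M(1)$.

Let $\Lnu$ be the set $\hat L$ with the group law $\times_\nu$ determined by
\begin{equation}\label{product}
ab=\prod_{0<j<k/2}(-\eta^j)^{\ip{\nu^{-j}\bar a}{\bar b}}\;a\times_\nu b .
\end{equation}
Let $N=\{\alpha\in L\mid\alpha_{(0)}=0\}$, the group of $k$-tuples with sum
zero. It is spanned by the vectors $\alpha^{j+1}-\alpha^j$ with
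$\alpha\in K$, so $N=(1-\nu)L$. By Proposition 6.1 of \cite{L1}, its
preimage $\hat N$ in $\Lnu$ therefore has a unique character $\tau$ with
\[
\tau(\eta_0)=\eta_0,\qquad
\tau(a\times_\nu\hat\nu a^{-1})=\eta^{-k\ip{\bar a_{(0)}}{\bar a_{(0)}}/2}
\quad(a\in\Lnu).
\]
Let $T=\C$ be the corresponding $\hat N$-module, and set
\[
U_T=\C[\Lnu]\otimes_{\C[\hat N]}T,\qquad V_L^T=S[\nu]\otimes U_T .
\]
For $h\in\h$ and $0\ne n\in\frac1k\Z$, let $h^T(n)$ be the action of
$h_{(kn)}\otimes t^n$ on the first factor. For $b\in\Lnu$, let $h^T(0)$ act
on $S[\nu]\otimes(b\otimes1)$ as $\ip{h_{(0)}}{\bar b}$. Put
$h^T(x)=\sum_{n\in\frac1k\Z}h^T(n)x^{-n-1}$.

For $\alpha\in L$, let
\[
\sigma(\alpha)=2^{\ip{\nu^{k/2}\alpha}{\alpha}/2}
\prod_{0<j<k/2}(1-\eta^{-j})^{\ip{\nu^j\alpha}{\alpha}},
\]
where the power of $2$ is omitted if $k$ is odd. For $a\in\hat L$, acting
on $U_T$ as an element of $\Lnu$, define
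\begin{multline}\label{twisted}
Y^{\hat\nu}(\iota(a),x)=k^{-\ip{\bar a}{\bar a}/2}\,\sigma(\bar a)\,
\exp\Bigl(\sum_{n\in\frac1k\Z_+}\frac{\bar a^T(-n)}{n}x^{n}\Bigr)
\exp\Bigl(-\sum_{n\in\frac1k\Z_+}\frac{\bar a^T(n)}{n}x^{-n}\Bigr)\\
\cdot a\,x^{\bar a^T(0)+\ip{\bar a_{(0)}}{\bar a_{(0)}}/2-\ip{\bar a}{\bar a}/2}.
\end{multline}

For completeness we recall the remaining operators, although we shall not
compute with them. For $v=h_1(-n_1)\cdots h_m(-n_m)\iota(a)$, let $W(v,x)$
be the normal-ordered product of the series
$\frac{1}{(n_i-1)!}(\frac{d}{dx})^{n_i-1}h_i^T(x)$ and the operator
(\ref{twisted}). Then $Y^{\hat\nu}(v,x)=W(e^{\Delta_x}v,x)$, where
\[
\Delta_x=\sum_{m,n\ge0}\sum_{r=0}^{k-1}\sum_j
c_{mnr}\,(\nu^{-r}\beta_j)(m)\,\beta_j(n)\,x^{-m-n}.
\]
Here $\{\beta_j\}$ is an orthonormal basis of $\h$, the constant $c_{mnr}$
for $r\ne0$ is the coefficient of $y^mz^n$ in
\[
\frac12\log\frac{(1+y)^{1/k}-\eta^{-r}(1+z)^{1/k}}{1-\eta^{-r}},
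\]
and $c_{mn0}=-\sum_{r\ne0}c_{mnr}$. Since $c_{00r}=0$, we have
$\Delta_x\iota(a)=0$, so this definition agrees with (\ref{twisted}).

By \cite{L1}, \cite{FLM2}, \cite{L2} and \cite{DL} (see Section 7 of
\cite{DL}), the pair $(V_L^T,Y^{\hat\nu})$ is a $\hat\nu$-twisted
$V_L$-module.

\section{The ``worldsheet'' construction}\label{ws-section}

Define $a_j\in\C$ by
$\exp(-\sum_{j\in\Z_+}a_jy^{j+1}\frac{d}{dy})\,y=\frac1k((1+y)^k-1)$, and
consider the following operator on $V_K$:
\[
\mathcal{E}(x^{1/k})=\exp\Bigl(\sum_{j\in\Z_+}a_jx^{-j/k}L(j)\Bigr)
k^{-L(0)}x^{(1/k-1)L(0)}.
\]
By Section 3 of \cite{BDM}, every $V_K$-module $(M,Y)$ carries a
$\hat\nu$-twisted $V_L$-module structure $Y_{\hat\nu}$ such that
\[
Y_{\hat\nu}(v^1,x)=Y(\mathcal{E}(x^{1/k})v,x^{1/k})\qquad(v\in V_K).
\]
The exponential in $\mathcal{E}(x^{1/k})$ fixes $\iota(a)$. Hence, for
$a\in\hat K$ with $\bar a=\alpha$,
\begin{equation}\label{worldsheet}
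Y_{\hat\nu}(\iota(a)^1,x)
=\Bigl(\frac{x^{1/k-1}}{k}\Bigr)^{\ip{\alpha}{\alpha}/2}\,Y(\iota(a),x^{1/k}).
\end{equation}

\section{The isomorphism between the ``space-time'' and ``worldsheet''
modules}\label{iso-section}

The following statement combines Theorems 4.2 and 5.1 of \cite{BHL}.

\begin{thm}\label{main}
There is a unique linear bijection $\F:V_L^T\to V_K$ such that
\begin{equation}\label{F-def}
\F(a^1\otimes1)=\iota(a),\qquad
\F\circ(\alpha^1)^T(x)\circ\F^{-1}=\frac1k\,x^{1/k-1}\alpha(x^{1/k})
\end{equation}
for $a\in\hat K$ and $\alpha\in K$. It is an isomorphism of
$\hat\nu$-twisted $V_L$-modules from $(V_L^T,Y^{\hat\nu})$ to
$(V_K,Y_{\hat\nu})$, and every homomorphism between these modules is a
scalar multiple of it. Moreover, for $(\alpha_1,\dots,\alpha_k)\in L$,
\begin{equation}\label{F-all}
\F\circ(\alpha_1,\dots,\alpha_k)^T(x)\circ\F^{-1}
=\frac1k\,x^{1/k-1}\sum_{j=1}^k\eta^{j-1}\alpha_j(\eta^{j-1}x^{1/k}).
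\end{equation}
\end{thm}

The vector $a^1\otimes1\in U_T$ has $\h_{(0)}$-weight
$\frac1k(\bar a,\dots,\bar a)$. So the first condition in (\ref{F-def}) is
the identification of group algebras
$\frac1k(\alpha,\dots,\alpha)\mapsto\alpha$ used in \cite{BHL}.

\begin{proof}
{\it The map.} For each $n\in\Z$, the map
\[
\alpha\longmapsto k(\alpha^1)_{(n)}=(\alpha,\eta^n\alpha,\dots,\eta^{(k-1)n}\alpha)
\]
is a bijection from $\h_K$ to $\h_{(n)}$, and
$\ip{k(\alpha^1)_{(n)}}{k(\beta^1)_{(-n)}}=k\ip{\alpha}{\beta}$. By
(\ref{bracket}), the assignment
$\alpha\otimes t^n\mapsto k(\alpha^1)_{(n)}\otimes t^{n/k}$,
${\bf c}\mapsto{\bf c}$, is therefore a Lie algebra isomorphism
$\hat\h_K\to\hat\h[\nu]$. It identifies the induced modules $M(1)$ and
$S[\nu]$.

Next, for $\alpha,\beta\in K$ we have
\begin{equation}\label{orthogonal}
\ip{\nu^j\alpha^1}{\beta^1}=0\qquad\text{unless $k$ divides $j$}.
\end{equation}
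So by (\ref{product}), $a\mapsto a^1$ is a homomorphism $\hat K\to\Lnu$.
Every element of $L$ is uniquely of the form $\alpha^1+\mu$ with
$\alpha\in K$ and $\mu\in N$, and $T$ is one-dimensional with
$\tau(\eta_0)=\eta_0$. Hence $a^1\otimes1\mapsto\iota(a)$ is an isomorphism
of $\hat K$-modules $U_T\to\C\{K\}$. The operator $k(\alpha^1)^T(0)$ acts
on $a^1\otimes1$ as $\ip{\alpha}{\bar a}$.

The tensor product of these two identifications is a bijection
$\F:V_L^T\to V_K$ with
\begin{equation}\label{dictionary}
\F\circ k(\alpha^1)^T(n/k)=\alpha(n)\circ\F,\qquad \F\circ a^1=a\circ\F
\end{equation}
for all $n\in\Z$. This gives (\ref{F-def}). Conditions (\ref{F-def})
determine $\F$, since the operators $(\alpha^1)^T(n/k)$ generate $V_L^T$
from $U_T$. Formula (\ref{F-all}) follows from (\ref{dictionary}) and
$(\alpha^j)_{(n)}=\eta^{-n(j-1)}(\alpha^1)_{(n)}$.

{\it The vertex operators.} Let $a\in\hat K$ and $\alpha=\bar a$. By
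(\ref{orthogonal}), $\sigma(\alpha^1)=1$, and we have
$\ip{(\alpha^1)_{(0)}}{(\alpha^1)_{(0)}}=\ip{\alpha}{\alpha}/k$.
Substituting (\ref{dictionary}) into (\ref{twisted}) gives
\begin{multline*}
\F\,Y^{\hat\nu}(\iota(a)^1,x)\,\F^{-1}
=\Bigl(\frac{x^{1/k-1}}{k}\Bigr)^{\ip{\alpha}{\alpha}/2}
\exp\Bigl(\sum_{n\in\Z_+}\frac{\alpha(-n)}{n}x^{n/k}\Bigr)\\
\cdot\exp\Bigl(-\sum_{n\in\Z_+}\frac{\alpha(n)}{n}x^{-n/k}\Bigr)\,
a\,x^{\alpha(0)/k}.
\end{multline*}
By (\ref{untwisted}) and (\ref{worldsheet}), the right-hand side is
$Y_{\hat\nu}(\iota(a)^1,x)$. Thus the subalgebra $A$ of Lemma
\ref{generators}, formed with $f=\F$, contains every $\iota(a)^1$. It
therefore contains the first tensor factor of $V_L$ and, being
$\hat\nu$-stable, all the others. So $A=V_L$, and $\F$ is an isomorphism of
twisted modules.

{\it Uniqueness up to a scalar.} An endomorphism $\phi$ of
$(V_K,Y_{\hat\nu})$ commutes with every $Y(\iota(a),x)$, by
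(\ref{worldsheet}), and hence with every $Y(v,x)$, by Lemma
\ref{generators} for $g=1$. Then $\phi({\bf 1})$ is annihilated by all
$\alpha(n)$ with $n\ge0$, so $\phi({\bf 1})=c{\bf 1}$ for some $c\in\C$,
and $\phi(v)=\phi(v_{-1}{\bf 1})=cv$ for all $v$.
\end{proof}

\section{Arbitrary permutations and cosets}\label{general-section}

Now let $L$ be a sum of any finite number of copies of $K$. Let $\nu$ be
any permutation of the copies, with cycles of lengths $k_1,\dots,k_p$
(including $1$-cycles), and let $k$ be a common multiple of the $k_i$.
Define $\hat L$ and $\hat\nu$ as before. The hypotheses of \cite{L1} still
hold, and Section \ref{st-module} applies, except that $N=(1-\nu)L$ now
consists of the tuples with sum zero along each cycle. Choosing a position
$s_i$ in the $i$-th cycle, we have
\begin{equation}\label{splitting}
L=K^{s_1}\oplus\cdots\oplus K^{s_p}\oplus N
\end{equation}
as groups, where $K^s$ is the copy of $K$ in position $s$.

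Let $\lambda_1,\dots,\lambda_p$ lie in the dual lattice $K^*$. We realize
the coset module $V_{\lambda_i+K}$ on the space $V_K$ by replacing each
$\alpha(0)$ with $\alpha(0)+\ip{\alpha}{\lambda_i}$. The worldsheet module
(\cite{BDM}, Sections 5 and 6) is
\begin{equation}\label{ws-general}
V_{\lambda_1+K}\otimes\cdots\otimes V_{\lambda_p+K}.
\end{equation}
Here the factors of $V_L$ in the $i$-th cycle act on $V_{\lambda_i+K}$ as
in Section \ref{ws-section}, with $k_i$, $\eta^{k/k_i}$ and $s_i$ in place
of $k$, $\eta$ and the first position.

On the space-time side, put $\gamma=\sum_i(\lambda_i^{s_i})_{(0)}$. These
vectors make up the dual of the $\nu$-fixed sublattice of $L$, so
$\chi((1-\nu)\beta)=\eta^{k\ip{\gamma}{\beta}}$, for $\beta\in L$, is a
well-defined character of $N$. Let $V_L^{T,\gamma}$ be obtained from the
definition of $V_L^T$ by replacing $h^T(0)$ with $h^T(0)+\ip{h}{\gamma}$
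and $\tau(b)$ with $\tau(b)\chi(\bar b)$. The factor $\chi$ compensates for
the shift in the operator relation
\[
\hat\nu a=a\,\eta^{-k\bar a^T(0)-k\ip{\bar a_{(0)}}{\bar a_{(0)}}/2},
\]
which expresses (\ref{monodromy}) for the operators (\ref{twisted}). This
is the lattice-coset construction (\cite{L1}, Section 10, and \cite{DL};
see also \cite{BK}), and we take from those works that $V_L^{T,\gamma}$ is
a $\hat\nu$-twisted $V_L$-module. For $\gamma=0$ it is $V_L^T$.

\begin{thm}\label{general}
The $\hat\nu$-twisted $V_L$-modules $V_L^{T,\gamma}$ and
{\rm(\ref{ws-general})} are isomorphic.
\end{thm}

\begin{proof}
The only new point is that $k$ may exceed the length of a cycle. Fix $i$,
and write $s=s_i$, $r=k/k_i$ and $\xi=\eta^{k_i}$, a primitive $r$-th root
of unity. Put $\zeta=\prod_{0<l<r/2}(-\xi^l)$. For $\alpha,\beta\in K$, the
pairing $\ip{\nu^j\alpha^s}{\beta^s}$ equals $\ip{\alpha}{\beta}$ if $k_i$
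divides $j$, and is $0$ otherwise. Hence, for $a,b\in\hat K$,
\[
(ab)^s=\zeta^{\ip{\bar a}{\bar b}}\,a^s\times_\nu b^s,\qquad
\sigma(\alpha^s)=(r/\zeta)^{\ip{\alpha}{\alpha}/2}.
\]
For the second formula, use $-\xi^l(1-\xi^{-l})=1-\xi^l$ and
$\prod_{0<l<r}(1-\xi^l)=r$; when $r$ is even, the factor with $l=r/2$
accounts for the power of $2$ in $\sigma$. It follows that
$\phi_i(a)=\zeta^{-\ip{\bar a}{\bar a}/2}a^s$ defines a homomorphism
$\hat K\to\Lnu$, and that for $\alpha=\bar a$,
\begin{equation}\label{normalization}
k^{-\ip{\alpha}{\alpha}/2}\,\sigma(\alpha^s)\,a^s
=k_i^{-\ip{\alpha}{\alpha}/2}\,\phi_i(a)
\end{equation}
as operators. By (\ref{product}), the images of different $\phi_i$ commute.

The component $(\alpha^s)_{(n)}$ vanishes unless $r$ divides $n$. The map
$\alpha\mapsto(\alpha^s)_{(rn)}$ is a bijection from $\h_K$ to the part of
$\h_{(rn)}$ supported on the $i$-th cycle, and
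$\ip{(\alpha^s)_{(rn)}}{(\beta^s)_{(-rn)}}=\ip{\alpha}{\beta}/k_i$. As in
the proof of Theorem \ref{main}, this identifies $S[\nu]$ with
$M(1)^{\otimes p}$. By (\ref{splitting}), the map
\[
\phi_1(a_1)\cdots\phi_p(a_p)\otimes1\longmapsto
\iota(a_1)\otimes\cdots\otimes\iota(a_p)
\]
identifies the second factor of $V_L^{T,\gamma}$ with
$\C\{K\}^{\otimes p}$, and $k_i(\alpha^s)^T(0)$ acts on this vector as
$\ip{\alpha}{\bar a_i+\lambda_i}$. We obtain a bijection from
$V_L^{T,\gamma}$ to (\ref{ws-general}) that carries
$k_i(\alpha^s)^T(n/k_i)$ and $\phi_i(a)$ to the operators $\alpha(n)$ and
$a$ of $V_{\lambda_i+K}$.

By (\ref{twisted}) and (\ref{normalization}), this bijection carries
$Y^{\hat\nu}(\iota(a)^s,x)$ to
\[
\Bigl(\frac{x^{1/k_i-1}}{k_i}\Bigr)^{\ip{\bar a}{\bar a}/2}\,
Y(\iota(a),x^{1/k_i})
\]
acting on $V_{\lambda_i+K}$, which is the worldsheet operator
(\ref{worldsheet}). The vectors $\iota(a)^{s_i}$, $1\le i\le p$, and their
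images under the powers of $\hat\nu$ generate $V_L$, so Lemma
\ref{generators} completes the proof.
\end{proof}

\begin{rema}
The classification theorems of \cite{D} and \cite{BDM} show that every
irreducible $\hat\nu$-twisted $V_L$-module is of the form
(\ref{ws-general}). Thus Theorem \ref{general} covers all of them. Neither
classification is used in the proofs above.
\end{rema}

\end{document}
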